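\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\AF}[1]{\textnormal{\textsc{AntiFactor}}$_{#1}$}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\SetN}{\mathbb N}
\newcommand{\SetZ}{\mathbb Z}

\title{Anti-Factor Needs No Representative Sets\\(A Partition Function Suffices)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \AF{x} is a graph in which every vertex has a list of at most $x$ forbidden degrees, and a solution is an edge set whose degrees avoid all the lists. Marx, Sankar, and Schepper used representative sets to show that, given a tree decomposition of width $\tw$, the existence of a solution of a prescribed size can be decided in time $(x+1)^{\Oh(\tw)}\cdot n^{\Oh(1)}$.

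We give a short elementary proof of their theorem. We assign weights to the edge sets so that solutions have positive weight and all other sets have weight zero. By the distributive law, the total weight is a sum over the colorings of the same graph with $2x+1$ colors, and the textbook algorithm evaluates this sum in time $(2x+1)^{\tw}\cdot n^{\Oh(1)}$. A randomized variant needs only $x+1$ colors and matches the known lower bound.
\end{abstract}

\section{Introduction}

Many variants of matching ask for a set of edges whose degrees obey local rules. In the \textsc{General Factor} problem of Lov\'asz~\cite{Lovasz72}, each vertex comes with a set of allowed degrees. Cornu\'ejols~\cite{Cornuejols88} gave a polynomial-time algorithm for the case in which none of these sets has a gap of two or more consecutive integers. With longer gaps the problem is \textsf{NP}-hard, and its complexity on graphs of bounded treewidth was studied in~\cite{MarxSS21}. We consider the version in which the input lists the degrees that are \emph{not} allowed. For lists of size one, this version was investigated by Seb\H{o}~\cite{Sebo93}.

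\begin{definition}[\AF{x}]
An instance consists of a simple graph $G=(V,E)$ and, for each $v\in V$, a set $X_v\subseteq\SetN$ with $|X_v|\le x$. A \emph{solution} is a set $S\subseteq E$ with $\deg_S(v)\notin X_v$ for every $v\in V$, where $\deg_S(v)$ is the number of edges of $S$ incident to $v$. Its \emph{size} is $|S|$.
\end{definition}

We write $n=|V|$ and $m=|E|$. Even a short list can contain large numbers, so a dynamic program that records the degrees of the vertices in a bag may need $n^{\Omega(\tw)}$ states. The main theorem of Marx, Sankar, and Schepper shows that this can be avoided.

\begin{theorem}[Theorem~1.4 in \cite{MarxSS22}]\label{thm:known}
Given an \AF{x} instance, a tree decomposition of width $\tw$, and an integer $s$, the existence of a solution of size exactly $s$ can be decided in time $(x+1)^{\Oh(\tw)}\cdot n^{\Oh(1)}$.
\end{theorem}

Their proof keeps, at each node of the decomposition, a \emph{representative set} of degree vectors. One part of it shows that every type of node preserves representation. The other part makes the sets small: it represents uniform matroids by Vandermonde matrices, expands a product of determinants, and extracts a column basis. The running time is $(x+1)^{(\omega+1)\tw}\cdot n^{\Oh(1)}$, where $\omega\ge2$ is the exponent of matrix multiplication. A second method in~\cite{MarxSS22} invokes a construction of representative families instead. Focke et al.~\cite{Focke} use representative sets in the same way for generalized domination; see also Schepper's thesis~\cite{Schepper25} for both families of problems. We know of no earlier proof of Theorem~\ref{thm:known} that avoids them.

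\paragraph{Our Results.}
We prove the following statement from scratch. Since $2x+1\le(x+1)^2$, it contains Theorem~\ref{thm:known}, and it improves the running time above whatever the value of $\omega$.

\begin{theorem}\label{thm:main}
Given an \AF{x} instance and a tree decomposition of width $\tw$, a deterministic algorithm finds all $s$ for which there is a solution of size exactly $s$ in time $(2x+1)^{\tw}\cdot n^{\Oh(1)}$. The polynomial factor does not depend on $x$.
\end{theorem}

The idea is to give a vertex $v$ of degree $d$ the weight
\begin{equation}\label{eq:weight}
  \prod_{a\in X_v}\bigl(2^d-2^a\bigr)^2 .
\end{equation}
This is zero for forbidden degrees and positive for all others. It is also a linear combination of the $2x+1$ exponentials $1^d,2^d,4^d,\dots,(2^{2x})^d$. If each vertex selects one of these exponentials, which we regard as its color, then its weight is multiplicative over the incident edges, and the edges can be summed out independently. What remains is a weighted count of colorings of $G$. In particular, the algorithm never records a degree and never has to choose which partial solutions to keep.

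The squares in~\eqref{eq:weight} serve only to prevent cancellation. Random edge weights can do this with fewer colors.

\begin{theorem}\label{thm:random}
Given an \AF{x} instance, a tree decomposition of width $\tw$, and an integer $s$, a randomized algorithm decides in time $(x+1)^{\tw}\cdot n^{\Oh(1)}$ whether there is a solution of size exactly $s$. It has no false positives, and its error probability is at most $1/2$.
\end{theorem}

For all $x\ge3$ and $\epsilon>0$, Theorem~5.5 in~\cite{MarxSS22} rules out time $(x+1-\epsilon)^{\pw}\cdot n^{\Oh(1)}$ on path decompositions of width $\pw$, assuming the Strong Exponential Time Hypothesis. The reduction is deterministic, so for $x\geq 3$ the base in Theorem~\ref{thm:random} is optimal under the randomized form of this hypothesis. The lower bounds of~\cite{MarxSS22} are quoted for comparison only; we neither use nor reprove them. Its hardness result for counting is consistent with our approach, since different solutions receive different weights.

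\paragraph{Related Techniques.}
Shirazi and Verstra\"ete~\cite{ShiraziV08} used the product of the terms $\deg_S(v)-a$, over all $v$ and all $a\in X_v$, to prove that solutions exist when the lists are short compared to the degrees. The translation between edge sets and colorings (Lemma~\ref{lem:identity}) is classical. It goes back to the high-temperature expansion of the Ising model~\cite{Waerden41}, is related to holographic transformations~\cite{Valiant08}, and appears in nearly the form we need in Bencs, Borb\'enyi, and Csikv\'ari~\cite[Section~3.2]{BencsBC}. The evaluation algorithm (Lemma~\ref{lem:evaluate}) is variable elimination~\cite{BerteleB72,Dechter99}. Squaring to avoid cancellation on tree decompositions occurs in the determinant approach of Bodlaender et al.~\cite{BodlaenderCKN15}. Replacing a function by a low-rank one with the same zeros is the idea of support rank~\cite{Groenland,Pratt19}, and Pratt~\cite{Pratt19} explains that nonnegative replacements give deterministic algorithms while arbitrary ones give randomized algorithms. Our contribution is the observation that the weights~\eqref{eq:weight} let these standard tools solve \AF{x} directly.

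\paragraph{Organization.}
Section~\ref{sec:algorithm} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:random} modifies the weights to obtain Theorem~\ref{thm:random}.

\section{Deterministic Algorithm}\label{sec:algorithm}

We write $[0,k]$ for $\{0,\dots,k\}$. No vertex has degree $n$ or more, so we may assume that $X_v\subseteq[0,n-1]$ for all $v$ and that $x\le n$. Recall that a tree decomposition of width $\tw$ is a tree whose nodes carry \emph{bags} of at most $\tw+1$ vertices, such that every vertex and every edge is contained in a bag, and the bags containing any one vertex form a connected subtree. As usual, the given tree has $n^{\Oh(1)}$ nodes.

We use two lemmas. The first turns a sum over edge sets into a sum over colorings.

\begin{lemma}\label{lem:identity}
For each $v\in V$, let $P_v(y)=\sum_{j=0}^{k}c_{v,j}\,y^j$ be a polynomial with integer coefficients, and for each $e\in E$, let $z_e\in\SetZ[z]$. Then
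\begin{equation}\label{eq:identity}
  \sum_{S\subseteq E}\ \prod_{e\in S}z_e\prod_{v\in V}P_v\bigl(2^{\deg_S(v)}\bigr)
  =\sum_{\sigma\colon V\to[0,k]}\ \prod_{v\in V}c_{v,\sigma(v)}
   \prod_{uv\in E}\bigl(1+z_{uv}\,2^{\sigma(u)+\sigma(v)}\bigr).
\end{equation}
\end{lemma}

The second evaluates such a sum over colorings, which is known as a \emph{partition function}.

\begin{lemma}\label{lem:evaluate}
Let $C$ be a set of $q\le 2n+1$ colors. Suppose that we are given a tree decomposition of $G$ of width $\tw$ and tables $g_v\colon C\to\SetZ[z]$ for $v\in V$ and $g_{uv}\colon C^2\to\SetZ[z]$ for $uv\in E$, whose entries have degree at most one and coefficients of $\Oh(n^2)$ bits. Then
\[
  Z=\sum_{\sigma\colon V\to C}\ \prod_{v\in V}g_v(\sigma(v))\prod_{uv\in E}g_{uv}(\sigma(u),\sigma(v))
\]
can be computed in time $q^{\tw}\cdot n^{\Oh(1)}$.
\end{lemma}

We first derive the theorem and then prove the lemmas.

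\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:identity} with $k=2x$, with $z_e=z$ for every edge, and with
\[
  P_v(y)=\prod_{a\in X_v}(y-2^a)^2 .
\]
The number $P_v(2^d)$ is zero if $d\in X_v$ and positive otherwise. Thus, on the left-hand side of~\eqref{eq:identity}, a solution $S$ contributes a positive multiple of $z^{|S|}$, and every other edge set contributes zero. Hence, there is a solution of size $s$ if and only if the coefficient of $z^s$ is nonzero.

The right-hand side of~\eqref{eq:identity} is a partition function with $2x+1$ colors. We obtain the numbers $c_{v,j}$ by multiplying out $P_v$. They satisfy $|c_{v,j}|\le\prod_{a\in X_v}(1+2^a)^2\le 2^{2n^2}$, and the coefficients in the edge tables are at most $2^{4n}$. So Lemma~\ref{lem:evaluate} computes the polynomial in time $(2x+1)^{\tw}\cdot n^{\Oh(1)}$.
\end{proof}

\subsection{Replacing Edge Sets by Colorings}

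\begin{proof}[Proof of Lemma~\ref{lem:identity}]
For a fixed coloring $\sigma$, multiplying out the product over the edges gives
\[
  \prod_{uv\in E}\bigl(1+z_{uv}\,2^{\sigma(u)+\sigma(v)}\bigr)
  =\sum_{S\subseteq E}\ \prod_{e\in S}z_e\prod_{v\in V}2^{\sigma(v)\deg_S(v)} .
\]
Substitute this into the right-hand side of~\eqref{eq:identity} and exchange the two sums. For a fixed $S$, the term $\prod_{e\in S}z_e$ is then multiplied by
\[
  \sum_{\sigma\colon V\to[0,k]}\ \prod_{v\in V}c_{v,\sigma(v)}\,2^{\sigma(v)\deg_S(v)}
  =\prod_{v\in V}\ \sum_{j=0}^{k}c_{v,j}\,2^{j\deg_S(v)}
  =\prod_{v\in V}P_v\bigl(2^{\deg_S(v)}\bigr).\qedhere
\]
\end{proof}

\subsection{Computing the Partition Function}

This step is standard and has nothing to do with degrees. We include the proof for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:evaluate}]
We sum out one vertex at a time. We maintain a list of tables, each indexed by the colorings of a subset of some bag, such that $Z$ is the sum, over all colorings of the remaining vertices, of the product of the tables. Initially, the list consists of the tables $g_v$ and $g_{uv}$.

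In each round, we first discard leaf bags that are contained in their neighboring bag, as long as there are any. Now some vertex $v$ lies in only one bag $B$: take a vertex of a leaf bag that is missing from the neighboring bag, or any vertex if just one bag is left. The tables $h_1,\dots,h_r$ that involve $v$ therefore involve only vertices of $B$. We replace them by the single table
\[
  h(\tau)=\sum_{j\in C}\ \prod_{i=1}^{r}h_i(\tau_{v\mapsto j})
  \qquad\text{for }\tau\colon B\setminus\{v\}\to C,
\]
where $\tau_{v\mapsto j}$ extends $\tau$ by giving $v$ the color $j$, and we delete $v$. No other table involves $v$, so the invariant is preserved. After $n$ rounds, the tables are constants whose product is $Z$.

Each round takes $\Oh(q^{\tw+1}(n+m))$ operations in $\SetZ[z]$. Every intermediate value expands into a sum of at most $q^n$ products, each containing at most one entry of each of the $n+m$ input tables. Its degree and the bit length of its coefficients are thus polynomial in $n$. Since $q\le2n+1$, the total time is $q^{\tw}\cdot n^{\Oh(1)}$.
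\end{proof}

\begin{remark}
If a solution of size $s$ exists, we can also find one. Go through the edges and delete each edge whose removal leaves a graph that still has a solution of size $s$. The edges that survive form such a solution.
\end{remark}

\section{Replacing the Squares by Random Weights}\label{sec:random}

We use the Schwartz--Zippel lemma~\cite{Schwartz80,Zippel79}: if the variables of a nonzero integer polynomial of total degree at most $D$ are chosen independently and uniformly from a finite set $R\subseteq\SetZ$, then the polynomial evaluates to zero with probability at most $D/|R|$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Lemma~\ref{lem:identity} with $k=x$, with $P_v(y)=\prod_{a\in X_v}(y-2^a)$, and with $z_e=r_ez$, where the $r_e$ are independent uniform elements of $[0,2^n-1]$. By Lemma~\ref{lem:evaluate}, now with $x+1$ colors, we can compute the coefficient of $z^s$ in~\eqref{eq:identity} in time $(x+1)^{\tw}\cdot n^{\Oh(1)}$. We accept if it is nonzero. This coefficient is
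\[
  \sum_{S\subseteq E,\ |S|=s}\ \prod_{e\in S}r_e\prod_{v\in V}P_v\bigl(2^{\deg_S(v)}\bigr).
\]
View it as a polynomial of degree at most $m$ in the variables $r_e$. Different sets $S$ give different monomials, and the coefficient of the monomial of $S$ is nonzero exactly if $S$ is a solution. If there is no solution of size $s$, the polynomial is zero and we reject. Otherwise it is nonzero, and we reject with probability at most $m/2^n\le1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BencsBC}
F.~Bencs, M.~Borb\'enyi, and P.~Csikv\'ari.
Random cluster model on regular graphs.
arXiv:2205.06565, 2022.

\bibitem{BerteleB72}
U.~Bertel\`e and F.~Brioschi.
\emph{Nonserial Dynamic Programming}.
Academic Press, 1972.

\bibitem{BodlaenderCKN15}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
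\emph{Inf. Comput.}, 243:86--111, 2015. arXiv:1211.1505.

\bibitem{Cornuejols88}
G.~Cornu\'ejols.
General factors of graphs.
\emph{J. Comb. Theory, Ser. B}, 45(2):185--198, 1988.

\bibitem{Dechter99}
R.~Dechter.
Bucket elimination: A unifying framework for reasoning.
\emph{Artif. Intell.}, 113:41--85, 1999.

\bibitem{Focke}
J.~Focke, D.~Marx, F.~Mc~Inerney, D.~Neuen, G.~S. Sankar, P.~Schepper, and P.~Wellnitz.
Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part~I: Algorithmic results.
arXiv:2211.04278, 2022.

\bibitem{Groenland}
C.~Groenland, I.~Mannens, J.~Nederlof, M.~Piecyk, and P.~Rz\k{a}\.zewski.
Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic rank parameters.
arXiv:2312.03859, 2023.

\bibitem{Lovasz72}
L.~Lov\'asz.
The factorization of graphs.~II.
\emph{Acta Math. Acad. Sci. Hungar.}, 23:223--246, 1972.

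\bibitem{MarxSS21}
D.~Marx, G.~S. Sankar, and P.~Schepper.
Degrees and gaps: Tight complexity results of general factor problems parameterized by treewidth and cutwidth.
In \emph{ICALP 2021}, LIPIcs 198, 95:1--95:20, 2021.

\bibitem{MarxSS22}
D.~Marx, G.~S. Sankar, and P.~Schepper.
Anti-factor is FPT parameterized by treewidth and list size (but counting is hard).
In \emph{IPEC 2022}, LIPIcs 249, 22:1--22:23, 2022.
Theorem numbers refer to the full version, arXiv:2110.09369.

\bibitem{Pratt19}
K.~Pratt.
Waring rank, parameterized and exact algorithms.
In \emph{FOCS 2019}. arXiv:1807.06194.

\bibitem{Schepper25}
P.~Schepper.
\emph{Faster, Higher, Easier: Toward a Systematic Study of Parameterized Vertex and Edge Selection Problems}.
PhD thesis, Saarland University, 2025. doi:10.22028/D291-46499.

\bibitem{Schwartz80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
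\emph{J. ACM}, 27(4):701--717, 1980.

\bibitem{Sebo93}
A.~Seb\H{o}.
General antifactors of graphs.
\emph{J. Comb. Theory, Ser. B}, 58(2):174--184, 1993.

\bibitem{ShiraziV08}
H.~Shirazi and J.~Verstra\"ete.
A note on polynomials and $f$-factors of graphs.
\emph{Electron. J. Comb.}, 15:N22, 2008.

\bibitem{Valiant08}
L.~G. Valiant.
Holographic algorithms.
\emph{SIAM J. Comput.}, 37(5):1565--1594, 2008.

\bibitem{Waerden41}
B.~L. van der Waerden.
Die lange Reichweite der regelm\"a{\ss}igen Atomanordnung in Mischkristallen.
\emph{Z. Physik}, 118:473--488, 1941.

\bibitem{Zippel79}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{EUROSAM 1979}, LNCS 72, 216--226, 1979.

\end{thebibliography}

\end{document}
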